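\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lamg}{\lambda_{\mathrm{G}}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\NGod}{\mathbf{NG}}
\newcommand{\efq}[2]{\mathsf{efq}_{#1}(#2)}
\newcommand{\sq}[1]{\boldsymbol{#1}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Admp}{\mathsf{Adm}^{+}}
\newcommand{\Fac}{\mathsf{Fac}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\reds}{\mapsto^{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{G\"odel Logic: from Normal Processes to Normal Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

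\begin{document}
\maketitle

\begin{abstract}
The parallel $\lambda$-calculus $\lamg$ of Aschieri, Ciabattoni and Genco is a Curry--Howard interpretation of propositional G\"odel logic. Their main theorem says that every typed term reduces to a normal form. We give a short proof of this theorem, for the original reduction rules with all their side conditions. We show that the parallel composition of two normal terms is normalizable, by one induction on a pair of natural numbers. The argument deals with one channel at a time and never searches for a redex of maximal complexity. Subject Reduction and the Subformula Property are proved along the way. The only theorem we import is normalization for the simply typed $\lambda$-calculus.
\end{abstract}

\section{Introduction}

A normalization theorem says that a computation can be brought to an end. Its proof has to say what is used up on the way. For the simply typed $\lambda$-calculus, whose programs are the proofs of intuitionistic logic \cite{Howard,Prawitz}, the answer is the length of formulas: each detour is traded for detours through shorter ones. For the parallel programs that correspond to proofs in G\"odel logic, the bookkeeping has been much harder. It becomes easy if one counts the formulas instead of measuring them.

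\subsection*{G\"odel logic, normalization and previous proofs}

Avron \cite{Avron} gave a cut-free hypersequent calculus for G\"odel logic $\G$ and suggested that such logics should underlie parallel $\lambda$-calculi. Natural deduction systems modelled on hypersequents appeared in \cite{BCF,BP}, without a term calculus. The system of \cite{Aschieri} has terms, but lacks the Subformula Property. Aschieri, Ciabattoni and Genco \cite{ACG17} obtained both with $\lamg$, where a term $u\parallel_a v$ runs two processes joined by a private channel $a$. Their Normalization Theorem, our Theorem~\ref{thm:norm}, states that every term of $\lamg$ reduces to a normal parallel form.

The difficulty comes from the side conditions of the rules. A channel may communicate only while its type involves formulas that the type and the free variables of $u\parallel_a v$ do not account for. Communication duplicates processes and creates new channels. Moreover, reduction can erase free variables, so a channel that was at rest may have to start again.

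The proof in \cite[Sec.~VI]{ACG17} has two layers. The inner one assigns a quadruple of numbers to each parallel composition and reduces a smallest subterm whose quadruple is maximal. It proceeds by induction on that quadruple and on the number of subterms attaining it, and must keep track of the surrounding channels and of the duplicated ones. The outer layer, an induction on a second quadruple, iterates the inner one and copes with the loss of free variables.

This method was adapted to classical logic in \cite{ACG18}. The calculi of \cite{ACGrep,ACG20} cover many intermediate logics, but their communications are triggered by values, and the strongly normalizing calculus of \cite{ACGlpar} forbids nested channels. Those results therefore concern other reduction relations; see also the thesis \cite{Genco}. For the rules of $\lamg$ we know of no proof shorter than the original one.

\subsection*{Our proof: normalizing from the inside out}

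We prove that $u\parallel_a v$ is normalizable whenever $u$ and $v$ are normal. The theorem then follows by structural induction. Two observations do the work.

First, when the components are normal, permuting a channel and communicating over it have the same outcome:
\[
u\parallel_a v\ \reds\ (u_1\parallel_a v_1)\parallel_b(u_2\parallel_a v_2).
\]
Each copy of $a$ has less to do than the original. Unless $b$ can be deleted, its type is built from formulas already accounted for in $u$ or $v$.

Second, we put into a single set the formulas from which the channel's type is built \emph{and} the formulas that are accounted for, and we count its elements. Losing a free variable cannot enlarge this set, and passing from $a$ to $b$ makes it strictly smaller. So one induction normalizes the two copies of $a$ and then the channel $b$.

The shape of this induction goes back to Gentzen \cite{Gentzen}, and is familiar from syntactic normalization proofs \cite{JM} and hereditary substitution \cite{WCPW}. Besides the calculus, several ingredients come from \cite{ACG17}: the passage to parallel form, the analysis of normal terms in Section~\ref{sec:sub}, the treatment of the rightmost occurrence of a channel together with its stack, and the counting of occurrences of $\parallel$ and of the channel. The number of formulas accounted for is also the first entry of their outer quadruple. Our contribution is the closure statement (Lemma~\ref{lem:comp}) and the degree that proves it, which together replace both layers. Everything we use about $\lamg$ is proved below.

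\section{Preliminaries on G\"odel Logic}

Formulas are built from atoms, among them $\bot$, by $\wedge$ and $\to$. We write $\top$ for $\bot\to\bot$. The logic $\G$ is obtained by adding the scheme $(B\to C)\vee(C\to B)$ to intuitionistic logic. Disjunction is definable in $\G$ \cite{Dummett} and, as in \cite{ACG17}, is not primitive. The natural deduction system $\NGod$ expresses the scheme by a rule from \cite{Lopez}: infer $A$ from one deduction of $A$ assuming $B\to C$ and another assuming $C\to B$, discharging both assumptions.

\begin{definition}[Prime Factors and Strong Subformulas \cite{ACG17}]
Atoms and implications are called \textbf{prime}. A prime formula is its own only \textbf{prime factor}, and the prime factors of $B\wedge C$ are those of $B$ and those of $C$. The \textbf{strong subformulas} of $A$ are the proper subformulas of the prime proper subformulas of $A$.
\end{definition}

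\section{The $\lamg$-Calculus}

We recall the calculus of \cite{ACG17}. Its terms, which are the deductions of $\NGod$, are formed by the following rules.

\medskip\hrule
\[
x^A:A\qquad
\frac{u:A\quad v:B}{\langle u,v\rangle:A\wedge B}\qquad
\frac{u:A_0\wedge A_1}{u\,\pi_i:A_i}\qquad
\frac{u:B}{\lambda x^A\,u:A\to B}\qquad
\frac{u:A\to B\quad v:A}{u\,v:B}
\]
\[
\frac{u:\bot}{\efq{P}{u}:P}\ \ (P\neq\bot\text{ atomic})\qquad
\frac{u:A\quad v:A}{u\parallel_a v:A}\ \ (a:B\to C\text{ in }u,\ \ a:C\to B\text{ in }v)
\]
\hrule\medskip

The \textbf{parallel composition} $u\parallel_a v$ binds the variable $a$, its \textbf{channel}, in both of its \textbf{components} $u$ and $v$. The pair $B,C$ is the \textbf{kind} of $a$, and we regard it as part of the binder. Bound variables are renamed whenever necessary to avoid clashes. A term without $\parallel$ is \textbf{simply typed}.

\textbf{Notation.} A \textbf{stack} $\sigma$ is a finite, possibly empty, sequence of terms and projections, and $u\,\sigma$ is $u$ followed by them in order. A \textbf{simple context} $\CC[\ ]$ is a simply typed term with one hole; filling the hole may capture variables. For a sequence $\sq y$ of variables, the tuple $\langle\sq y\rangle$ has as its type the conjunction $Y$ of their types. The empty tuple is a closed term of type $\top$. For $r:Y$, the term $p^{r/\sq y}$ results from $p$ by replacing each variable of $\sq y$ with the corresponding projection of $r$.

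\begin{definition}[Communication Complexity]
For a term $t:A$, the set $\Adm(t)$ of \textbf{admissible formulas} consists of the proper subformulas of $A$ and the strong subformulas of the types of the free variables of $t$. If $t=u\parallel_a v$ and $a$ has kind $B,C$, then $\Fac(t)$ is the set of prime factors of $B$ and $C$. The \textbf{communication complexity} of $a$ is the greatest length of a formula in $\Fac(t)\setminus\Adm(t)$, or $0$ if there is none. We call $t$ \textbf{critical} if this number is positive, that is, if $\Fac(t)\not\subseteq\Adm(t)$.
\end{definition}

The set $\Adm(t)$ is finite and closed under subformulas. The reduction rules are listed in Figure~\ref{fig:red}. They may be applied to any subterm, and $\reds$ is the reflexive and transitive closure of $\mapsto$.

\begin{figure}[ht]
\hrule\smallskip
\textbf{Intuitionistic Reductions}
\[
(\lambda x\,u)\,v\mapsto u[v/x]\qquad\qquad \langle u_0,u_1\rangle\,\pi_i\mapsto u_i
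\]
\textbf{Permutation Reductions}
\[
\FF[u\parallel_a v]\mapsto \FF[u]\parallel_a\FF[v]
\]
where $\FF$ is one of $[\ ]\,w$, \ $w\,[\ ]$, \ $\efq{P}{[\ ]}$, \ $[\ ]\,\pi_i$, \ $\lambda x\,[\ ]$, \ $\langle[\ ],w\rangle$, \ $\langle w,[\ ]\rangle$, and $a$ is not free in $w$. If the left-hand side is critical, there are also the \emph{channel permutations}
\begin{align*}
(u_1\parallel_b u_2)\parallel_a v&\mapsto(u_1\parallel_a v)\parallel_b(u_2\parallel_a v)\\
u\parallel_a(v_1\parallel_b v_2)&\mapsto(u\parallel_a v_1)\parallel_b(u\parallel_a v_2)
\end{align*}
\textbf{Cross Reductions}

\smallskip
\emph{Deletions:}\quad $u\parallel_a v\mapsto u$ if $a$ does not occur in $u$;\quad $u\parallel_a v\mapsto v$ if $a$ does not occur in $v$.

\smallskip
\emph{Communication:}
\[
\CC[a\,p]\parallel_a\DD[a\,q]\ \mapsto\
\bigl(\DD[p']\parallel_a\CC[a\,p]\bigr)\parallel_b\bigl(\CC[q']\parallel_a\DD[a\,q]\bigr)
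\]
provided that the left-hand side is critical, its components are normal and simply typed, and the displayed occurrence of $a$ is the rightmost one in each component. Here
\[
p'=p^{\,b\langle\sq z\rangle/\sq y}\qquad\qquad q'=q^{\,b\langle\sq y\rangle/\sq z}
\]
where $\sq y$ lists the free variables of $p$ bound by $\CC$, and $\sq z$ lists the free variables of $q$ bound by $\DD$. The channel $b$ is fresh and has kind $Z,Y$, where $\langle\sq z\rangle:Z$ and $\langle\sq y\rangle:Y$.
\smallskip\hrule
\caption{The reduction rules of \cite{ACG17}}\label{fig:red}
\end{figure}

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $t:A$ and $t\mapsto t'$, then $t':A$ and every free variable of $t'$ is free in $t$. In particular, $\Adm(t')\subseteq\Adm(t)$.
\end{theorem}

\begin{proof}
It suffices to consider a step at the root. Intuitionistic reductions and deletions select a subterm of the right type or substitute a term for a variable of the same type, and they free no variable. In a permutation, each displayed subterm keeps its type and stays in the scope of copies of its former binders.

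In a communication where $a$ has kind $B,C$, we have $p:B$ and $q:C$, while the holes of $\DD$ and $\CC$ have types $B$ and $C$ respectively. Since $b\langle\sq z\rangle:Y$, the term $p'$ has type $B$ and fits the hole of $\DD$. It does not contain $a$, because the displayed occurrence was rightmost, and it does not contain the variables $\sq y$. Its new variables $\sq z$ and $b$ are bound by $\DD$ and by $\parallel_b$. The same holds symmetrically for $q'$. So the reduct is well typed, both copies of $a$ having kind $C,B$ or $B,C$, and it has no new free variable.
\end{proof}

\begin{definition}[Normal and Parallel Forms]
A term is \textbf{normal} if no reduction applies to it, and \textbf{normalizable} if it reduces to a normal term. A \textbf{parallel form} is a simply typed term or a parallel composition of two parallel forms.
\end{definition}

The side conditions mention only the redex, never its surroundings, so subterms of normal terms are normal. We shall use the classical theorem that \emph{every simply typed term is normalizable} \cite[Ch.~4]{GLT}. For that theorem, $\mathsf{efq}_P$ can be read as a variable of type $\bot\to P$.

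\section{The Subformula Property}\label{sec:sub}

We first describe the normal terms. The same facts will drive the normalization proof.

\begin{proposition}[Parallel Form]\label{prop:par}
Every term reduces to a parallel form. In particular, every normal term is a parallel form.
\end{proposition}

\begin{proof}
By structural induction, it suffices to treat a term $t$ whose immediate subterms are parallel forms. For these we use induction on the number of occurrences of $\parallel$. If $t$ is not already a parallel form, then $t=\FF[u\parallel_a v]\mapsto\FF[u]\parallel_a\FF[v]$. The terms $\FF[u]$ and $\FF[v]$ again have parallel forms as immediate subterms, and each has fewer occurrences of $\parallel$ than $t$.
\end{proof}

\begin{proposition}[Normal Simply Typed Terms]\label{prop:st}
Let $t:A$ be normal and simply typed, and let $s:E$ be an occurrence of a subterm of $t$.
\begin{enumerate}
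\item $E$ is a subformula of $A$ or a proper subformula of the type of a free variable of $t$, unless $s$ is a free variable of $t$ that is applied, projected or the argument of $\mathsf{efq}$.
\item If $E=B\to C$ and $s$ is not applied to an argument, then $B,C\in\Adm(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We use induction on $t$, and may assume $s\neq t$. If $t$ is an abstraction or a pair, the types of its immediate subterms and of the abstracted variable are subformulas of $A$, so the induction hypothesis gives the claim. Otherwise, being normal, $t$ is $x\,\sigma$ or $\efq{P}{x\,\sigma}$. The head $x$ falls under the exception. The terms $x\,\sigma'$, for $\sigma'$ a nonempty initial segment of $\sigma$, have types that are proper subformulas of the type of $x$. So do the arguments in $\sigma$, and inside them we apply the induction hypothesis.

2. The exception in 1 cannot occur. If $B\to C$ is a subformula of $A$, then $B$ and $C$ are proper subformulas of $A$. Otherwise $B\to C$ is a prime proper subformula of the type of a free variable, and $B$ and $C$ are strong subformulas of that type.
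\end{proof}

Inside a component the channel is a free variable, so more formulas may be admissible there. For a parallel composition $t$, put
\[
\Admp(t)=\Adm(t)\cup\{E \mid E\text{ is a proper subformula of a member of }\Fac(t)\}.
\]
This set too is finite and closed under subformulas.

\begin{lemma}\label{lem:adm}
Let $t=u\parallel_a v$.
\begin{enumerate}
\item $\Adm(u)\cup\Adm(v)\subseteq\Admp(t)$.
\item If $t$ is critical, then $\Fac(t)\not\subseteq\Admp(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The components have the type of $t$, and their only possible additional free variable is $a$. Each prime proper subformula of the type of $a$ is a subformula of a member of $\Fac(t)$. Hence each strong subformula of that type is a proper subformula of a member of $\Fac(t)$.

2. Take a longest $E\in\Fac(t)\setminus\Adm(t)$. All longer members of $\Fac(t)$ lie in $\Adm(t)$, together with their subformulas. So $E$ is not a proper subformula of any of them, and $E\notin\Admp(t)$.
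\end{proof}

\begin{proposition}[Progress]\label{prop:prog}
Let $t=u\parallel_a v$ be critical, with $u$ and $v$ normal and both containing $a$. Then a channel permutation or a communication applies at the root of $t$. Consequently, no normal term is critical.
\end{proposition}

\begin{proof}
If $u$ or $v$ is a parallel composition, a channel permutation applies. Otherwise both are simply typed, by Proposition~\ref{prop:par}. Let $B,C$ be the kind of $a$. If some occurrence of $a$ were not applied to an argument, Proposition~\ref{prop:st}.2 and Lemma~\ref{lem:adm}.1 would give $B,C\in\Admp(t)$. Then $\Fac(t)\subseteq\Admp(t)$, against Lemma~\ref{lem:adm}.2. So the rightmost occurrences of $a$ are applied, and a communication is possible.

For the last claim, note that the components of a normal $u\parallel_a v$ are normal, and that both contain $a$ because no deletion applies.
\end{proof}

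The next theorem explains the interest of normal forms. It is not needed for normalization.

\begin{theorem}[Subformula Property]
Let $t:A$ be normal, with free variables of types among $A_1,\dots,A_n$.
\begin{enumerate}
\item If a channel bound in $t$ has kind $B,C$, then each prime factor of $B$ or $C$ is a proper subformula of one of $A_1,\dots,A_n,A$.
\item Apart from the bound channels, every subterm of $t$ has as its type a subformula, or a conjunction of subformulas, of $A_1,\dots,A_n,A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The term $t$ is a parallel form, and none of its subterms $s=u\parallel_a v$ is critical. Thus $\Fac(s)\subseteq\Adm(s)=\Admp(s)$, and this set contains $\Adm(u)$ and $\Adm(v)$. Descending from the root, we get $\Fac(s)\subseteq\Adm(t)$ for every such $s$, which proves 1.

The subterms containing $\parallel$ and the maximal simply typed subterms all have type $A$. Apply Proposition~\ref{prop:st}.1 to the latter. A subterm other than a channel then has as its type a subformula of one of $A_1,\dots,A_n,A$, or a subformula of $B$ or $C$ for some kind $B,C$. A subformula of $B$ or $C$ is a subformula of a prime factor or a conjunction of prime factors, so 2 follows from 1.
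\end{proof}

\section{The Normalization Theorem}

Our strategy is innermost. Once a parallel form has been reached, we normalize both components of $u\parallel_a v$. If the result is not normal, we reduce it at the root and start again, deleting a channel at the root whenever possible. Two numbers show that this ends.

\begin{definition}[Degree and Weight]
Let $t=u\parallel_a v$. The \textbf{degree} of $t$ is the number of distinct subformulas of the members of $\Adm(t)\cup\Fac(t)$, that is,
\[
\deg(t)=|\Admp(t)\cup\Fac(t)|.
\]
The \textbf{weight} $\wt(t)$ is the total number of occurrences of $\parallel$ and of $a$ in $u$ and $v$.
\end{definition}

\begin{lemma}[Splitting]\label{lem:split}
Let $t=u\parallel_a v$ be critical, with $u$ and $v$ normal and both containing $a$. Then $t$ reduces to a term $s=t_1\parallel_b t_2$ such that:
\begin{enumerate}
\item each $t_i$ is a parallel composition of two normal terms, with $\Fac(t_i)=\Fac(t)$ and $\wt(t_i)<\wt(t)$;
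\item $b$ is missing from $t_1$ or from $t_2$, or else $\Fac(s)\subseteq\Admp(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:prog} there are two cases.

\smallskip\noindent\emph{Channel permutation.} By symmetry, assume $u=u_1\parallel_b u_2$, and take $t_i=u_i\parallel_a v$. Condition 1 holds because $u_i$ is a subterm of $u$ with fewer occurrences of $\parallel$. Being normal, $u$ is not critical, so
\[
\Fac(s)=\Fac(u)\subseteq\Adm(u)\subseteq\Admp(t).
\]

\noindent\emph{Communication.} In the notation of Figure~\ref{fig:red}, we have $u=\CC[a\,p]$, $v=\DD[a\,q]$ and
\[
t\mapsto(\DD[p']\parallel_a u)\parallel_b(\CC[q']\parallel_a v).
\]
Write $\DD[\ ]=\DD_0[[\ ]\,\sigma]$ with the stack $\sigma$ as long as possible, and reduce the simply typed term $p'\sigma$ to a normal term $r$. Then $\DD[p']\reds\DD_0[r]$. The term $\DD_0[r]$ is normal, because $v$ and $r$ are normal and the hole of $\DD_0$ is neither applied nor projected. Since the communicating occurrences of $a$ were rightmost, $a$ occurs neither in $p'$ nor in $\sigma$, and hence not in $r$. So $\DD_0[r]$ has one occurrence of $a$ fewer than $v$, and $t_1=\DD_0[r]\parallel_a u$ satisfies 1. We obtain $t_2$ from $\CC[q']\parallel_a v$ in the same way.

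If $\sq y$ is empty, then $p'=p$ and $b$ is missing from $t_1$. If $\sq z$ is empty, $b$ is missing from $t_2$. Otherwise $\Fac(s)$ consists of the prime factors of the types of the variables in $\sq y$ and $\sq z$. Each of these variables is bound by an abstraction in $u$ or $v$, and by normality that abstraction is not applied. By Proposition~\ref{prop:st}.2, the type of the variable lies in $\Adm(u)\cup\Adm(v)\subseteq\Admp(t)$, and so its prime factors lie in $\Admp(t)$.
\end{proof}

\begin{lemma}[Composition]\label{lem:comp}
If $u$ and $v$ are normal, then $t=u\parallel_a v$ is normalizable.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(\deg(t),\wt(t))$. If $a$ is missing from a component, a deletion reduces $t$ to that component, which is normal. If $a$ occurs in both and $t$ is not critical, then $t$ is normal. In the remaining case, let $t\reds s=t_1\parallel_b t_2$ as in Lemma~\ref{lem:split}. By Subject Reduction, $\Adm(t')\subseteq\Adm(t)$ for every reduct $t'$ of $t$.

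Suppose first that $b$ is missing from some $t_i$. Then $t\reds t_i$ by a deletion. Since $\Adm(t_i)\subseteq\Adm(t)$ and $\Fac(t_i)=\Fac(t)$, we have $\deg(t_i)\le\deg(t)$. The weight of $t_i$ is smaller, so the induction hypothesis normalizes $t_i$.

Otherwise $\Fac(s)\subseteq\Admp(t)$. As $\Adm(s)\subseteq\Adm(t)$ and $\Admp(t)$ is closed under subformulas, Lemma~\ref{lem:adm}.1 gives
\[
\Adm(t_i)\subseteq\Admp(s)\subseteq\Admp(t)\qquad(i=1,2).
\]
Together with $\Fac(t_i)=\Fac(t)$, this again yields $\deg(t_i)\le\deg(t)$. The weights are smaller, so by the induction hypothesis each $t_i$ reduces to a normal term $n_i$.

Now $t\reds t'=n_1\parallel_b n_2$. Both $\Adm(t')$ and $\Fac(t')=\Fac(s)$ are contained in $\Admp(t)$. Therefore
\[
\deg(t')\ \le\ |\Admp(t)|\ <\ \deg(t),
\]
where the strict inequality is Lemma~\ref{lem:adm}.2. The components of $t'$ are normal, so the induction hypothesis normalizes $t'$.
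\end{proof}

\begin{theorem}[Normalization]\label{thm:norm}
Every term $t:A$ of $\lamg$ reduces to a normal parallel form $t':A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:par} we may assume that $t$ is a parallel form, and we argue by induction on its structure. A simply typed term is normalizable. If $t=u\parallel_a v$, we normalize $u$ and $v$ by the induction hypothesis and apply Lemma~\ref{lem:comp}. The resulting normal term is a parallel form by Proposition~\ref{prop:par}, and has type $A$ by Theorem~\ref{thm:sr}.
\end{proof}

\section{Computing with $\lamg$}

We follow the two numbers through one computation.

\begin{example}[\textbf{Exchanging open terms}]
Let $P,Q,R,S$ be distinct atoms, and take free variables $f:(P\to Q)\to R$, $g:(Q\to P)\to R$ and $e:S$. Consider $t=u\parallel_a v:R$, where $a$ has kind $S\to P,\ S\to Q$ and
\[
u=f\,\bigl(\lambda y^P\,a\,(\lambda x^S\,y)\,e\bigr)\qquad\qquad
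v=g\,\bigl(\lambda z^Q\,a\,(\lambda x^S\,z)\,e\bigr).
\]
Here $\Adm(t)=\{P,Q\}$, $\Admp(t)=\{P,Q,S\}$ and $\Fac(t)=\{S\to P,\ S\to Q\}$. So $t$ is critical, with degree $5$ and weight $2$. A communication and two intuitionistic steps give
\[
\bigl(g\,(\lambda z\,b\,z)\parallel_a u\bigr)\ \parallel_b\ \bigl(f\,(\lambda y\,b\,y)\parallel_a v\bigr),
\]
where $b$ has kind $Q,P$. Each component has degree $5$ and weight $1$, and is normalized by a deletion. What remains is
\[
g\,(\lambda z\,b\,z)\parallel_b f\,(\lambda y\,b\,y).
\]
The weight is back to $2$, but the degree has fallen to $2$. This term is not critical, and it is normal.
\end{example}

\noindent\textbf{Final Remark.}
Theorem~\ref{thm:norm} is the Normalization Theorem of \cite{ACG17}, with the same terms, rules and normal forms. The strategy that witnesses it is different, and on a given term it may reach a different normal form from the algorithm of that paper. Whether a further restriction of the permutations makes $\lamg$ strongly normalizing, a question raised there, is not addressed here.

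\end{document}
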